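\documentclass[11pt]{article}
\usepackage[a4paper,centering,hscale=0.72,vscale=0.77]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Lp}{\mathbb{L}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\obr}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Var}{\operatorname{Var}}

\title{A Trotter--Kato theorem for stochastic evolution equations with
jumps and arbitrary semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

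\begin{document}
\maketitle

\begin{abstract}
We show that mild solutions to semilinear stochastic evolution
equations with jumps on a Hilbert space have c\`adl\`ag paths and
depend continuously on the data, uniformly in time, as soon as the
linear operators satisfy the hypotheses of the deterministic
Trotter--Kato theorem. No monotonicity, analyticity or dilation is
needed. The angle bracket of the driving martingale is only required
to have modulus of continuity $O(|\log h|^{-\alpha})$ for every
$\alpha<1$, and the result fails for every concave modulus that is not
of this order. The proof rests on a maximal inequality for stochastic
convolutions that holds for all strongly continuous semigroups.
\end{abstract}

\section{Introduction}
We study the dependence on the data of the mild solution to
\begin{equation}\label{eq:intro}
du+Au\,dt+f(u)\,dt=B(u_-)\,dM+\int_Z G(z,u_-)\,\bar\mu(dz,dt),
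\qquad u(0)=u_0,
\end{equation}
where $-A$ generates a strongly continuous semigroup $S$ on a Hilbert
space $H$, $M$ is a Hilbert-space-valued martingale, $\bar\mu$ is a
compensated Poisson random measure, and $f$, $B$, $G$ are Lipschitz
continuous. Marinelli, Di Persio and Ziglio \cite[Thms.~2.2 and
2.4]{MDZ} proved, for each of the two noises separately, that strong
resolvent convergence $A_n\to A$, together with convergence of the
other data, implies convergence of the solutions uniformly in time.
They need two structural hypotheses. The operators must be uniformly
quasi-monotone, that is $\|S_n(t)\|\le e^{\eta t}$, and the martingale
must satisfy
\begin{equation}\tag{Q}
\obr{M}(t)-\obr{M}(s)\le (t-s)Q_0,\qquad s\le t,
\end{equation}
for a deterministic trace class operator $Q_0$.

We remove the first hypothesis: it is enough that the semigroups be
uniformly bounded on $[0,T]$, which is necessary even without noise.
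One would then like to remove the second hypothesis as well. This is
impossible, and we determine how much of it must be kept. For a
concave modulus of continuity $w$, the convergence theorem holds for
all martingales with $\br{M}(t)-\br{M}(s)\le w(t-s)$ \emph{if and only
if}
\begin{equation}\label{eq:w}
w(h)=O\bigl(|\log h|^{-\alpha}\bigr)\quad\text{as }h\to0,
\qquad\text{for every }\alpha<1.
\end{equation}
The critical modulus $1/|\log h|$ is thus admissible. The precise
statements are Theorems \ref{thm:Hp}, \ref{thm:ucp} and
\ref{thm:sharp}. They also allow random coefficients and
semimartingale noise, including every Hilbert-space-valued L\'evy
process.

For Wiener noise, non-contractive semigroups can be handled by the
factorization method \cite{DKZ}, which requires integrands in
$L_q(0,T)$ with $q>2$; see also \cite{KvN} for continuous dependence
on uniformly sectorial operators in UMD spaces. For noise with jumps,
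the general maximal inequalities known to us require
quasi-contractivity or a dilation to a group, see e.g.\
\cite{Kot,HS,MPR,ZBL,CCFM}, and the continuity theorem of \cite{SZ}
for monotone drifts concerns a fixed quasi-contractive semigroup. We
have not found in the literature even the existence of c\`adl\`ag
solutions to \eqref{eq:intro} for a general $S$. Veraar and van Winden
\cite{VvW} recently answered an old question (cf.\ \cite{vNV}) by
constructing unbounded Brownian stochastic convolutions with
integrands in $L_\infty(\Omega;L_2(0,T;H))$. They also proved, by
chaining, that integrands in $L_2(0,T;L_\infty(\Omega;H))$ give
continuous paths for every semigroup. Our maximal inequality, Theorem
\ref{thm:max}, admits jumps. For Wiener noise it locates the threshold
between their counterexample and the factorization method:
$L_2\log L$ integrability in time is sufficient for continuity, while
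$L_2\log^aL$ is not for any $a<1$.

The main step of the proof is the following observation. Cut a
martingale into $n$ consecutive pieces of unit variance, and evaluate
their convolutions at an arbitrary random time. By Hardy's inequality,
the resulting random vectors form, up to a harmless error, a basic
sequence in a uniformly convex space. A theorem of Gurarii and Gurarii
\cite{GG} (see also \cite{James}) then improves the trivial bound $n$
for their sum to $n^\beta$ with $\beta<1$. It is this gain that allows
us to reach the critical modulus. The other tools are borrowed: an
entropy bound in the spirit of \cite{RZ}, chaining with truncation at
each scale as in \cite{Oss}, good-$\lambda$ inequalities \cite{Bur},
and time discretization as in \cite{Kot}.

Section \ref{sec:main} contains the statements, and Section
\ref{sec:prel} some auxiliary inequalities. The maximal estimate is
proved in Section \ref{sec:max} and applied to path regularity and
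convergence of stochastic convolutions in Section \ref{sec:conv}. The
semilinear equation is treated in Section \ref{sec:proofs}, and the
counterexample is constructed in Section \ref{sec:sharp}.

\bigskip\noindent
\textbf{Notation.} Hilbert spaces are real and separable. Bounded and
Hilbert--Schmidt operators are denoted by $\LL$ and $\LL_2$.
Martingales are c\`adl\`ag and vanish at zero. For a locally square
integrable martingale $N$, $[N]$ and $\br N$ are the scalar brackets,
$\obr N=\int Q_N\,d\br N$ is the operator angle bracket (so that
$\operatorname{Tr}Q_N=1$), and $\Delta^*N:=\sup_t\|\Delta N(t)\|$. We
write $X^\sigma$ for the process $X$ stopped at $\sigma$, $\Var X$ for
its total variation process, and $\Psi\cdot X$ for $\int\Psi\,dX$.
Integrals $\int_s^t$ are over $]s,t]$. The symbol $\lesssim$ denotes
inequality up to a constant, whose dependence on parameters may be
indicated by subscripts.

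\section{Main results}\label{sec:main}
Fix $T>0$, Hilbert spaces $H$ and $K$, and a filtered probability
space $(\Omega,\F,(\F_t)_{t\le T},\P)$ satisfying the usual
conditions. We write $\Lp_p$ for $L_p$ spaces over $\Omega$, and
$\HH_p$ for the space of $H$-valued c\`adl\`ag adapted processes with
$\|u\|^p_{\HH_p}:=\E\sup_{t\le T}\|u(t)\|^p<\infty$. For an increasing
function $V$ on $[0,T]$ with $V(0)=0$ and $\alpha>0$, set
\[
\ell(h):=\log\frac{eT}{h},\qquad
|V|_\alpha:=\sup_{0\le s<t\le T}\ell(t-s)^\alpha\bigl(V(t)-V(s)\bigr).
\]
If $|V|_\alpha<\infty$, then $V$ is continuous.

Let $M$ be a $K$-valued locally square integrable martingale. In place
of (Q) we assume:
\begin{itemize}
\item[(L)] $\obr M=\int Q\,dV$, where $Q$ is a predictable process of
positive operators with uniformly bounded trace, and $V$ is an adapted
increasing process such that $|V|_\alpha<\infty$ a.s.\ for every
$\alpha\in\,]0,1[$.
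\end{itemize}
Such a pair $(V,Q)$ exists if and only if $|\br M|_\alpha<\infty$
a.s.\ for every $\alpha\in\,]0,1[$, and then one can take
$(\br M,Q_M)$. Under (Q) one can take $V(t)=t$ and $Q(t)\le Q_0$. We
fix one such pair.

Let $\bar\mu$ be a compensated Poisson random measure, relative to
$(\F_t)$, with intensity $\mathfrak m\otimes\mathrm{Leb}$, where
$(Z,\mathcal Z,\mathfrak m)$ is a $\sigma$-finite measure space. Let
$R$ be an adapted c\`adl\`ag increasing process with $R(0)=0$. No
independence between $M$, $\bar\mu$ and $R$ is assumed. For
$n\in\bar\N:=\N\cup\{\infty\}$ consider
\begin{equation}\label{eq:main}
du_n+A_nu_n\,dt+f_n(t,u_n(t-))\,dR
=B_n(t,u_n(t-))\,dM+\int_ZG_n(t,z,u_n(t-))\,\bar\mu(dz,dt)
\end{equation}
with an $\F_0$-measurable initial datum $u_{0n}$, where $-A_n$
generates a strongly continuous semigroup $S_n$ on $H$. The
coefficients may be random. For each $x\in H$, $f_n(\cdot,x)$ is an
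optional $H$-valued process and $B_n(\cdot,x)Q^{1/2}$ is a predictable
$\LL_2(K,H)$-valued process (the linear operators $B_n(t,x)$ need not
be bounded). The $H$-valued map $G_n$ is measurable for the product of
the predictable $\sigma$-field, $\mathcal Z$, and the Borel
$\sigma$-field of $H$. A mild solution is a c\`adl\`ag adapted process
such that, a.s.\ for each $t$,
\begin{equation}\label{eq:mild}
\begin{aligned}
u_n(t)={}&S_n(t)u_{0n}-\int_0^tS_n(t-s)f_n(s,u_n(s-))\,dR(s)\\
&+\int_0^tS_n(t-s)B_n(s,u_n(s-))\,dM(s)\\
&+\int_0^t\!\!\int_ZS_n(t-s)G_n(s,z,u_n(s-))\,\bar\mu(dz,ds).
\end{aligned}
\end{equation}
For $p\ge2$ let
$E_p:=H\times\LL_2(K,H)\times\bigl(L_2(Z;H)\cap L_p(Z;H)\bigr)$, with
the maximum of the norms involved, and
\[
F_n(t,x):=\bigl(f_n(t,x),\,B_n(t,x)Q(t)^{1/2},\,G_n(t,\cdot,x)\bigr).
\]
The hypotheses on the coefficients are the following.
\begin{itemize}
\item[(i)] $C:=\sup_{n\in\bar\N}\sup_{t\le T}\|S_n(t)\|<\infty$, and
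$(I+\lambda A_n)^{-1}\to(I+\lambda A_\infty)^{-1}$ strongly for all
sufficiently small $\lambda>0$.
\item[(ii)$_p$] There is a constant $L_0$ such that, for all
$n\in\bar\N$, $(\omega,t)$ and $x,y\in H$,
\[
\|F_n(t,0)\|_{E_p}\le L_0,\qquad
\|F_n(t,x)-F_n(t,y)\|_{E_p}\le L_0\|x-y\|,
\]
and $F_n(t,x)\to F_\infty(t,x)$ in $E_p$ as $n\to\infty$.
\end{itemize}
By the Trotter--Kato theorem \cite[\S3.4]{Pazy} and the uniform
boundedness principle, (i) is equivalent to
\begin{equation}\label{eq:TK}
\lim_{n\to\infty}\sup_{t\le T}\|S_n(t)x-S_\infty(t)x\|=0
\qquad\forall x\in H.
\end{equation}

\begin{thm}\label{thm:Hp}
Let $2\le p<\infty$, and let $M$ be continuous (possibly zero) if
$p>2$. Assume \emph{(L)}, \emph{(i)} and \emph{(ii)$_p$}, and that
$R(T)$ and $|V|_\alpha$ belong to $\Lp_\infty$ for every
$\alpha\in\,]0,1[$. If $u_{0n}\to u_{0\infty}$ in $\Lp_p$, then
\eqref{eq:main} has a unique mild solution $u_n\in\HH_p$ for each
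$n\in\bar\N$, and
\[
\lim_{n\to\infty}\E\sup_{t\le T}\|u_n(t)-u_\infty(t)\|^p=0.
\]
\end{thm}

\begin{thm}\label{thm:ucp}
Assume \emph{(L)}, \emph{(i)} and \emph{(ii)$_2$}. Then
\eqref{eq:main} has a unique mild solution $u_n$ for each
$n\in\bar\N$. If $u_{0n}\to u_{0\infty}$ in probability, then
$\sup_{t\le T}\|u_n(t)-u_\infty(t)\|\to0$ in probability.
\end{thm}

\begin{rmk}
(a) Theorem \ref{thm:Hp} with $R(t)=V(t)=t$ contains both main
theorems of \cite{MDZ}, because $Q(t)\le Q_0$ implies
$\|\Psi Q(t)^{1/2}\|_{\LL_2}\le\|\Psi Q_0^{1/2}\|_{\LL_2}$.
\smallskip\par\noindent
(b) Hypothesis (i) is necessary: for $F_n=0$ and $u_{0n}=x$ the
conclusion is \eqref{eq:TK}. It is satisfied, for instance, by the
Yosida approximations of any generator.
\smallskip\par\noindent
(c) Theorem \ref{thm:ucp} covers the equations
$du_n+A_nu_n\,dt+f_n(u_n)\,dt=B_n(u_{n-})\,dX$, where $X=M+X'$, $M$
satisfies (L), and $X'$ is any adapted c\`adl\`ag process of finite
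variation. Here $f_n:H\to H$ and $B_n:H\to\LL(K,H)$ are uniformly
Lipschitz, $f_n(x)\to f_\infty(x)$, and $B_n(x)\to B_\infty(x)$
strongly. Indeed, take $R(t)=t+\Var X'(t)$ and the drift
$f_n\,\frac{dt}{dR}-B_n\,\frac{dX'}{dR}$. Every $K$-valued L\'evy
process has this form, with no condition on its moments.
\end{rmk}

If $w$ satisfies \eqref{eq:w}, both theorems (the first with $p=2$)
apply, with $V=\br M$, to every martingale whose angle bracket has
modulus $w$. The next result is the converse.

\begin{thm}\label{thm:sharp}
Let $w:[0,T]\to\R_+$ be continuous, increasing and concave, with
$w(0)=0$, and assume that \eqref{eq:w} fails. On any stochastic basis
carrying a real Brownian motion there exist a continuous martingale
$M$, with values in a Hilbert space $H$, such that
\[
\br M(t)-\br M(s)\le w(t-s)\qquad\forall s\le t,
\]
and operators $A_n\in\LL(H)$ satisfying \emph{(i)} with $A_\infty=0$,
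such that the solutions to
\[
du_n+A_nu_n\,dt=dM,\qquad u_n(0)=0,
\]
satisfy $\sup_{t\le T}\|u_n(t)\|\to\infty$ in probability. Moreover,
there is a bounded strongly continuous semigroup $S$ on $H$ for which
$\int_0^tS(t-s)\,dM(s)$ has no version with bounded paths.
\end{thm}

The positive results follow from an estimate for the stochastic
convolution
\[
S\diamond N(t):=\int_0^tS(t-s)\,dN(s).
\]

\begin{thm}\label{thm:max}
For every $C\ge1$ there exists $\alpha_0=\alpha_0(C)\in\,]0,1[$ with
the following property. Let $S$ be a strongly continuous semigroup on
$H$ with $\sup_{t\le T}\|S(t)\|\le C$, let $\alpha>\alpha_0$, and let
$N$ be an $H$-valued locally square integrable martingale with
$|\br N|_\alpha<\infty$ a.s. Then $S\diamond N$ has a c\`adl\`ag
version, which is continuous if $N$ is, and for all $0<p<\infty$
\begin{equation}\label{eq:max}
\E\sup_{t\le T}\|S\diamond N(t)\|^p\lesssim_{p,\alpha,C}
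\E|\br N|_\alpha^{p/2}+\E(\Delta^*N)^p.
\end{equation}
In particular, $\alpha=1$ is admissible for every strongly continuous
semigroup.
\end{thm}

\begin{rmk}\label{rmk:llogl}
(a) If $d\br N=g\,dt$, splitting the integral of $g$ over an interval
of length $h$ at the level $(eT/h)^{1/2}$ gives
\[
|\br N|_1\le2T+2\int_0^Tg\log^+g\,dt.
\]
Thus, for a cylindrical Wiener process $W$ and any $S$, the process
$S\diamond(\Psi\cdot W)$ has a continuous version as soon as
$\int_0^T\|\Psi\|_{\LL_2}^2\log(e+\|\Psi\|_{\LL_2})\,dt<\infty$ a.s.
The power of the logarithm is optimal, see Remark \ref{rmk:orlicz}.
\smallskip\par\noindent
(b) For $p>2$, \eqref{eq:max} and H\"older's inequality extend the
estimate of \cite[Prop.~3.3]{MPR} to all strongly continuous
semigroups:
\[
\E\sup_{t\le T}\Bigl\|\int_0^t\!\!\int_ZS(t-s)G(s,z)\,\bar\mu(dz,ds)\Bigr\|^p
\lesssim_{p,C,T}\E\int_0^T\|G(s,\cdot)\|^p_{L_2(Z;H)\cap L_p(Z;H)}\,ds.
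\]
(c) Theorem \ref{thm:max} remains true with $\ell(a(t)-a(s))$ in place
of $\ell(t-s)$, where $a$ is any deterministic increasing
homeomorphism of $[0,T]$. One only has to replace the grids $D_k$ of
\S\ref{ssec:chain} by $a^{-1}(D_k)$. This covers all $N$ such that
$d\br N$ is dominated by a deterministic finite measure without atoms,
hence the integrands of the positive result in \cite{VvW}. Unlike
\cite{VvW}, we do not track the dependence of the constant on $p$.
\end{rmk}

\section{Preliminaries}\label{sec:prel}
\subsection{Deterministic inequalities}
Since $\ell\ge1$, the quantity $|V|_\alpha$ increases with $\alpha$,
and
\begin{equation}\label{eq:interp}
V(T)\le|V|_\alpha\le V(T)^{1-\alpha/\alpha'}|V|_{\alpha'}^{\alpha/\alpha'},
\qquad0<\alpha<\alpha'.
\end{equation}
If $V$ is continuous, $t\mapsto|V^t|_\alpha$ is a supremum of
continuous increasing functions, hence it is increasing and
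left-continuous.

If $w_1,\dots,w_m>0$, $P_i:=w_1+\dots+w_i\le1$ and $g_i\ge0$, then
\begin{equation}\label{eq:hardy}
\sum_iw_i\Bigl(\frac1{P_i}\sum_{l\le i}w_lg_l\Bigr)^{3/2}
\le3^{3/2}\sum_iw_ig_i^{3/2},\qquad\sum_iw_iP_i^{-3/4}\le4.
\end{equation}
The first estimate is the weighted Hardy inequality. It is a case of
Doob's inequality on $\{1,\dots,m\}$, for the $\sigma$-fields with
atoms $\{1,\dots,i\},\{i+1\},\dots,\{m\}$. The second follows by
comparison with $\int_0^1x^{-3/4}\,dx$.

The next lemma is due to Gurarii and Gurarii \cite{GG}. We recall the
classical proof (cf.\ \cite{James}), since the uniformity of the
constants matters.

\begin{lemma}\label{lm:GG}
Let $E$ be a uniformly convex Banach space and $\kappa\ge1$. There are
$r\in\,]1,2[$ and $c$, depending only on $\kappa$ and on a positive
lower bound for the modulus of convexity of $E$ at $1/\kappa$, such
that $\|\sum_{j\le n}x_j\|\le c\,(\sum_{j\le n}\|x_j\|^r)^{1/r}$
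whenever
\begin{equation}\label{eq:basic}
\Bigl\|\sum_{j\le k}a_jx_j\Bigr\|\le\kappa\Bigl\|\sum_{j\le n}a_jx_j\Bigr\|
\qquad\forall k\le n,\ a\in\R^n.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\delta\in\,]0,1/4]$ such that $\|x+y\|\le2(1-\delta)$ for all
unit vectors with $\|x-y\|\ge1/\kappa$. Set $c=2/\delta$ and
$2^{1/r}=2(1-\delta)/(1-\delta/2)$. We argue by induction on $n$,
noting that \eqref{eq:basic} passes to subsequences. We may assume
that $\|\sum x_j\|=1$ and that $\|x_j\|<\delta/2$ for all $j$. Then
there is $0<k<n$ such that the norms of $x=\sum_{j\le k}x_j$ and
$y=\sum_{j>k}x_j$ differ by at most $\delta/2$. Let $b>0$ be the
smaller of the two. By \eqref{eq:basic}, $x/\|x\|$ and $y/\|y\|$ are
at distance at least $1/\kappa$, so that
$1=\|x+y\|\le2b(1-\delta)+\delta/2$. Hence $b\ge2^{-1/r}$ and
$1\le\|x\|^r+\|y\|^r\le c^r\sum\|x_j\|^r$.
\end{proof}

We shall take $E=L_{3/2}(\Omega;\mathcal H)$, with $\mathcal H$ a
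Hilbert space. This space embeds isometrically into a scalar $L_{3/2}$
space, so $r$ and $c$ depend only on $\kappa$.

\subsection{Martingales with continuous angle bracket}\label{ssec:mart}
We refer to \cite{Met} for stochastic calculus in Hilbert spaces. Let
$\MM$ be the class of $H$-valued square integrable martingales $N$
such that $\br N$ is continuous. If $\Psi$ is a strongly predictable
$\LL(H)$-valued process with $\|\Psi\|\le C$, then
$d\br{\Psi\cdot N}\le C^2d\br N$, $d[\Psi\cdot N]\le C^2d[N]$ and
$\Delta(\Psi\cdot N)=\Psi\Delta N$. Any $N\in\MM$ vanishes a.s.\ on
$\{\br N(T)=0\}$. Three operations will be used repeatedly.

\smallskip\noindent\emph{Cutting.}
If $\br N(T)\le nv$, with $n\in\N$ and $v>0$, let
$\tau_j=\inf\{t:\br N(t)\ge jv\}\wedge T$ for $0\le j<n$, and
$\tau_n=T$. We call $N_j:=N^{\tau_j}-N^{\tau_{j-1}}$, $1\le j\le n$,
the \emph{pieces of size $v$} of $N$. Their sum is $N$, and
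$\br{N_j}=(\br N-(j-1)v)^+\wedge v$.

\smallskip\noindent\emph{Conditioning.}
If $N\in\MM$ vanishes up to a stopping time $\rho$ and $F\in\F_\rho$
has positive probability, then $1_FN$ and $1_F(\|N\|^2-\br N)$ are
martingales. Thus $N$ belongs to $\MM$ also under $\P(\cdot\,|F)$,
with the same brackets and stochastic integrals. Estimates valid on
every stochastic basis can therefore be applied conditionally on $F$.

\smallskip\noindent\emph{Removing jumps.}
For $0<a<b\le\infty$ let $\J_{a,b}N$ be the compensated sum of the
jumps of $N$ with $a<\|\Delta N\|\le b$. As $\br N$ is continuous, $N$
has no jumps at predictable times, and the compensator is continuous.
Hence $\J_{a,b}N$ has exactly these jumps, $N-\J_{a,b}N$ has the
remaining ones, and both brackets of $N$ are the sums of those of the
two parts. Since $\|x\|\le\|x\|^2/a$ for $\|x\|>a$,
\begin{equation}\label{eq:var}
d\Var(\J_{a,b}N)\le a^{-1}\,d\bigl([\J_{a,b}N]+\br{\J_{a,b}N}\bigr).
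\end{equation}

The following self-normalized estimate is of a standard type. The use
of $\cosh\|\cdot\|$ is taken from \cite{Pin}.

\begin{lemma}\label{lm:gauss}
If $N\in\MM$ and $\br N(T)\le1$, then $\xi:=\|N(T)\|/(2+[N](T))$
satisfies $\E e^{\xi^2/8}\le3$.
\end{lemma}
\begin{proof}
Fix $x>0$ and let $X=\frac x2(N-\J_{1/x,\infty}N)$. Then
$\Delta^*X\le1/2$ and $\br X(T)\le x^2/4$, and by \eqref{eq:var}
$\xi>x$ implies $\|X(T)\|>x^2/2$. The function $g(y)=\cosh\|y\|$ is
smooth with $\|D^2g(y)\|\le g(y)$, so that
\[
g(y+z)-g(y)-Dg(y)z\le g(y)\|z\|^2\qquad\text{for }\|z\|\le1/2.
\]
By It\^o's formula, $g(X)-g(X_-)\cdot[X]$ is the sum of a local
martingale and a decreasing process. The same is then true of
$g(X)-g(X_-)\cdot\br X$ and of $g(X)e^{-\br X}$. The last process is
positive, hence a supermartingale. Therefore $\E g(X(T))\le e^{x^2/4}$
and $\P(\xi>x)\le2e^{-x^2/4}$. Integration against
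$\frac x4e^{x^2/8}\,dx$ gives the claim.
\end{proof}

\section{A maximal estimate for stochastic convolutions}\label{sec:max}
In this section $S$ is a strongly continuous semigroup with
$\sup_{t\le T}\|S(t)\|\le C$. For a finite set $D\subset[0,T]$ put
\[
X_D(N):=\max_{t\in D}\|S\diamond N(t)\|.
\]
Only countably many values of $S\diamond N$ will be involved, so no
choice of version is needed.

\subsection{Estimates at a single scale}
We begin with a good-$\lambda$ argument, which reduces all moments to
the first one.

\begin{lemma}\label{lm:extra}
Let $N\in\MM$, and let $\Lambda\ge0$ be adapted, increasing and
left-continuous. Assume that
\[
\E\bigl[X_D(N^\sigma-N^\rho)\,\big|\,\rho<\sigma\bigr]\le\lambda
\]
for all $\lambda>0$ and all stopping times $\rho\le\sigma\le T$ such
that $\P(\rho<\sigma)>0$ and $\Lambda(\sigma)\le\lambda$ on
$\{\rho<\sigma\}$. Then, for $0<p<\infty$,
\[
\E X_D(N)^p\lesssim_p\E\Lambda(T)^p+C^p\,\E(\Delta^*N)^p.
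\]
\end{lemma}
\begin{proof}
The process
$U(s):=\bigl(\int_0^{s\wedge t}S(t-r)\,dN(r)\bigr)_{t\in D}$ is a
martingale with values in $\ell_\infty(D;H)$. One has
$\|U(T)\|=X_D(N)$, $\|U(\sigma)-U(\rho)\|=X_D(N^\sigma-N^\rho)$ and
$\|\Delta U\|\le C\Delta^*N$. Set $U^*=\sup_s\|U(s)\|$ and
$\Xi=\Lambda(T)\vee C\Delta^*N$. For $\lambda>0$ and
$0<\varepsilon<1$ let
\[
\rho=\inf\{s:\|U(s)\|>\lambda\}\wedge T,\qquad
\sigma=\rho\vee\bigl(\inf\{s:\Lambda(s)>\varepsilon\lambda\}\wedge T\bigr).
\]
On $\{\rho<\sigma\}$ one has $U^*>\lambda$ and, by left-continuity,
$\Lambda(\sigma)\le\varepsilon\lambda$. On
$\{U^*>3\lambda,\ \Xi\le\varepsilon\lambda\}$ one has $\sigma=T$ and
$\|U\|\le2\lambda$ on $[0,\rho]$, hence
$\sup_s\|U^\sigma(s)-U^\rho(s)\|>\lambda$. Doob's weak inequality and
the hypothesis yield
\[
\P(U^*>3\lambda)\le\varepsilon\,\P(U^*>\lambda)+\P(\Xi>\varepsilon\lambda).
\]
Take $\varepsilon=3^{-p}/2$, integrate against
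$p\lambda^{p-1}\,d\lambda$ over $[0,b]$, absorb the first term on the
right, and let $b\to\infty$.
\end{proof}

The next lemma is the main step. The time $\theta$ need not be a
stopping time.

\begin{lemma}\label{lm:key}
There exists $\beta=\beta(C)\in\,]1/2,1[$ with the following property.
Let $n\in\N$ and $N\in\MM$ with $\br N(T)\le n$, let $N_1,\dots,N_n$
be the pieces of size $1$ of $N$, and let $\theta$ be a random
variable with values in a finite set $D\subset[0,T]$. Then, with
$\phi_j:=(S\diamond N_j)(\theta)$,
\[
\|(S\diamond N)(\theta)\|_{\Lp_{3/2}}\lesssim_C
n^{\beta-1/2}\Bigl(n+\sum_{j=1}^n\|\phi_j\|_{\Lp_{3/2}}^2\Bigr)^{1/2}.
\]
\end{lemma}
\begin{proof}
Fix $k\le n$ and $a\in\R^n$, with Euclidean norm $|a|$. Set
$\rho=\tau_k$ and
\[
N'=\sum_{j\le k}a_jN_j,\quad N''=\sum_{j>k}a_jN_j,\quad
Y'=S\diamond N',\quad Y=S\diamond(N'+N'').
\]
We claim that
\begin{equation}\label{eq:claim}
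\|Y'(\theta)\|_{\Lp_{3/2}}\le4C\|Y(\theta)\|_{\Lp_{3/2}}+6C|a|.
\end{equation}
For $t\in D$ consider the martingale
$U_t(s)=\int_0^sS(t-r)\,dN''(r)$, $s\le t$, and let
$U_t^*=\sup_{s\le t}\|U_t(s)\|$. Since $U_t$ vanishes up to $\rho$ and
$\br{N''}(T)\le|a|^2$, Doob's inequality gives
$\E[(U_t^*)^2|\F_\rho]\le4C^2|a|^2$. Since $N'$ is constant after
$\rho$, the random variable $Y'(t)$ is $\F_\rho$-measurable, and on
the event $\Omega_t:=\{\rho\le\theta\le t\}$ one has
\[
Y'(t)=S(t-\theta)Y'(\theta)=S(t-\theta)Y(\theta)-U_t(\theta).
\]
Consequently
\begin{equation}\label{eq:onevent}
1_{\Omega_t}\|Y'(t)\|\le C1_{\Omega_t}\|Y(\theta)\|+1_{\Omega_t}U_t^*.
\end{equation}
Define $\F_\rho$-measurable random variables $w_t$, $g_t$, $P_t$,
$t\in D$, by
\[
w_t=\P(\rho\le\theta=t\,|\,\F_\rho),\quad
w_tg_t=\E\bigl[1_{\{\rho\le\theta=t\}}\|Y(\theta)\|\,\big|\,\F_\rho\bigr],\quad
P_t=\sum_{s\le t}w_s=\P(\Omega_t|\F_\rho),
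\]
with $g_t=0$ where $w_t=0$. Taking conditional expectations in
\eqref{eq:onevent} and using the Cauchy--Schwarz inequality for the
last term, we get, on $\{w_t>0\}$,
\[
\|Y'(t)\|\le\frac C{P_t}\sum_{s\le t}w_sg_s+2C|a|P_t^{-1/2}.
\]
By the conditional H\"older inequality,
$\E\sum_tw_tg_t^{3/2}\le\E\|Y(\theta)\|^{3/2}$. Minkowski's inequality
and \eqref{eq:hardy}, applied for each $\omega$, now give
\[
\|1_{\{\rho\le\theta\}}Y'(\theta)\|_{\Lp_{3/2}}
=\Bigl(\E\sum_{t\in D}w_t\|Y'(t)\|^{3/2}\Bigr)^{2/3}
\le3C\|Y(\theta)\|_{\Lp_{3/2}}+2\cdot4^{2/3}C|a|.
\]
On $\{\theta<\rho\}$ one has $Y'(\theta)=Y(\theta)$, and
\eqref{eq:claim} follows.

Let $(e_j)$ be the canonical basis of $\R^n$, and
$x_j:=(\phi_j,e_j)\in L_{3/2}(\Omega;H\oplus\R^n)$. Then
$\sum_{j\le n}a_jx_j=(Y(\theta),a)$ and
$\|\sum_{j\le k}a_jx_j\|\le\|Y'(\theta)\|_{\Lp_{3/2}}+|a|$. Thus
\eqref{eq:claim} implies \eqref{eq:basic} with $\kappa=11C$. Lemma
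\ref{lm:GG} and H\"older's inequality yield
\[
\|(S\diamond N)(\theta)\|_{\Lp_{3/2}}\le\Bigl\|\sum_jx_j\Bigr\|
\le c\,n^{1/r-1/2}\Bigl(\sum_j\bigl(1+\|\phi_j\|_{\Lp_{3/2}}\bigr)^2\Bigr)^{1/2},
\]
which is the assertion with $\beta=1/r$.
\end{proof}

We now identify two situations in which the $\phi_j$ are bounded on
average.

\begin{lemma}\label{lm:scale}
Let $n\in\N$, $N\in\MM$, $\br N(T)\le n$ and $\Delta^*N\le1$, and let
$D\subset[0,T]$ be finite. Assume that either
\begin{itemize}\setlength{\itemsep}{0pt}
\item[\emph{(a)}] $\log\#D\le3n$, or
\item[\emph{(b)}] $N$ has finite variation and
$d\Var N\le2\,d([N]+\br N)$.
\end{itemize}
Then $\|X_D(N)\|_{\Lp_p}\lesssim_{p,C}n^\beta$ for every $p<\infty$.
\end{lemma}
\begin{proof}
Let $\theta$ be the first point of $D$ at which the maximum $X_D(N)$
is attained, and keep the notation of Lemma \ref{lm:key}. Put
$W_j=2+[N_j](T)$. For every stopping time $\tau$ one has
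$\E\bigl[[N_j](T)-[N_j](\tau-)\,\big|\,\F_\tau\bigr]\le2$. The energy
inequality \cite[Ch.~VI]{DM} then gives $\E[N_j](T)^m\le2^mm!$ for all
$m\in\N$, so that $\|W_j\|_{\Lp_6}\lesssim1$. We claim that
\begin{equation}\label{eq:sumphi}
\sum_{j=1}^n\|\phi_j\|_{\Lp_{3/2}}^2\lesssim_Cn.
\end{equation}
In case (b) this is clear, as $\|\phi_j\|\le C\Var N_j(T)\le2CW_j$.

In case (a) set $\xi_j(t)=\|S\diamond N_j(t)\|/(CW_j)$ for $t\in D$.
This random variable is $\F_{\tau_j}$-measurable. Lemma
\ref{lm:gauss}, applied conditionally to
$C^{-1}\int_0^{\cdot\wedge t}S(t-r)\,dN_j(r)$, gives
$\E[e^{\xi_j(t)^2/8}|\F_{\tau_{j-1}}]\le3$. Let
\[
p_j(t)=\P(\theta=t\,|\,\F_{\tau_j}),\qquad
h_j=-\E\log p_j(\theta)=-\E\sum_{t\in D}p_j(t)\log p_j(t).
\]
Then $p_j(\theta)>0$ a.s.\ and $0\le h_j\le\log\#D$. Decomposing
according to the value of $\theta$ and conditioning first on
$\F_{\tau_j}$, then on $\F_{\tau_{j-1}}$, we obtain
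\[
\E\Bigl[e^{\xi_j(\theta)^2/8}\,\frac{p_{j-1}(\theta)}{p_j(\theta)}\Bigr]
\le\sum_{t\in D}\E\bigl[e^{\xi_j(t)^2/8}p_{j-1}(t)\bigr]\le3.
\]
By Jensen's inequality, $\E\xi_j(\theta)^2\le8(\log3+h_{j-1}-h_j)$.
The entropies telescope, hence
$\sum_j\E\xi_j(\theta)^2\le8(n\log3+3n)$. Since
$\|\phi_j\|_{\Lp_{3/2}}\le C\|W_j\|_{\Lp_6}\|\xi_j(\theta)\|_{\Lp_2}$,
\eqref{eq:sumphi} follows.

Lemma \ref{lm:key} and \eqref{eq:sumphi} give $\E X_D(N)\le cn^\beta$
with $c=c(C)$. For stopping times $\rho\le\sigma$, the martingale
$N^\sigma-N^\rho$ satisfies the same hypotheses as $N$ under
$\P(\cdot\,|\rho<\sigma)$. Lemma \ref{lm:extra} with
$\Lambda\equiv cn^\beta$ concludes the proof.
\end{proof}

\subsection{Chaining}\label{ssec:chain}
Set $\alpha_0:=2\beta-1\in\,]0,1[$, and consider the nested grids
\[
D_k:=\bigl\{iT3^{-2^k}:0\le i\le3^{2^k}\bigr\},\quad k\ge0,\qquad
D_\infty:=\bigcup_kD_k.
\]

\begin{prop}\label{prop:grid}
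If $\alpha>\alpha_0$, $0<p<\infty$ and $N\in\MM$, then
\[
\E\sup_{t\in D_\infty}\|S\diamond N(t)\|^p\lesssim_{p,\alpha,C}
\E|\br N|_\alpha^{p/2}+\E(\Delta^*N)^p.
\]
\end{prop}
\begin{proof}
We may assume that $\alpha\le1$ and that the right-hand side is
finite. It suffices to find $c=c(\alpha,C)$ such that, on every
stochastic basis,
\begin{equation}\label{eq:base}
|\br N|_\alpha\le1\ \text{a.s.}\quad\Longrightarrow\quad
\E X_{D_m}(N)\le c\quad\forall m\in\N.
\end{equation}
Indeed, $|\br{N^\sigma-N^\rho}|_\alpha\le|\br N^\sigma|_\alpha$, so by
scaling and conditioning Lemma \ref{lm:extra} applies with $D=D_m$ and
$\Lambda(s)=c|\br N^s|_\alpha^{1/2}$, and one lets $m\to\infty$.

Assume then that $|\br N|_\alpha\le1$, and set
\[
v_k=2^{-k\alpha},\quad\delta_k=2^{-k(1+\alpha)/2},\quad
N^{(k)}=N-\J_{\delta_k,\infty}N,\quad
J^{(k)}=\J_{\delta_{k+1},\delta_k}N.
\]
Thus $N^{(k)}=J^{(k)}+N^{(k+1)}$, $v_k=2^k\delta_k^2$ and
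$\delta_{k+1}\ge\delta_k/2$. By a cell of $D_k$ we mean the closed
interval between two consecutive points of $D_k$. Since
$\ell(T3^{-2^k})\ge2^k$, the increment of $\br N$ over such a cell is
at most $v_k$.

Write $Y_{s,t}(L)=\int_s^tS(t-r)\,dL(r)$. For $t\in D_m$ let $t_k$ be
the largest point of $D_k$ not exceeding $t$. Then $t_k$, $t_{k+1}$
and $t$ lie in one cell of $D_k$, $t_m=t$, and
\[
Y_{t_k,t}(N^{(k)})=Y_{t_k,t}(J^{(k)})
+S(t-t_{k+1})Y_{t_k,t_{k+1}}(N^{(k+1)})+Y_{t_{k+1},t}(N^{(k+1)}).
\]
Summing over $k$ we arrive at
\begin{equation}\label{eq:chain}
\begin{aligned}
S\diamond N(t)={}&Y_{0,t}(\J_{1,\infty}N)+S(t-t_0)Y_{0,t_0}(N^{(0)})\\
&+\sum_{k=0}^{m-1}\Bigl(Y_{t_k,t}(J^{(k)})
+S(t-t_{k+1})Y_{t_k,t_{k+1}}(N^{(k+1)})\Bigr).
\end{aligned}
\end{equation}
The maxima over $t$ of the norms of the first two terms have
expectation at most $2C$ and $4C^2$, respectively, by \eqref{eq:var}
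and because $\#D_0=4$.

Fix $k<m$, and let $(L,D)$ be either $(N^{(k+1)},D_{k+1})$ or
$(J^{(k)},D_m)$. In both cases $d\br L\le d\br N$ and
$\Delta^*L\le\delta_k$. As $\br L(T)\le1\le2^kv_k$, we can cut $L$
into $2^k$ pieces $L_i$ of size $v_k$. If $s\le t$ are points of $D$
in the same cell of $D_k$, then at most two of the $\br{L_i}$ increase
on $[s,t]$. Hence, almost surely, at most two of the vectors
\[
Y_{s,t}(L_i)=S\diamond L_i(t)-S(t-s)(S\diamond L_i)(s)
\]
are different from zero, and
\[
\|Y_{s,t}(L)\|\le2(1+C)\max_{i\le2^k}X_D(L_i).
\]
Each $L_i/\delta_k$ satisfies the hypotheses of Lemma \ref{lm:scale}
with $n=2^k$. For the first choice of $(L,D)$, (a) holds because
$\log\#D_{k+1}\le2^{k+1}\log4\le3\cdot2^k$. For the second, (b) holds
by \eqref{eq:var} and $\delta_{k+1}\ge\delta_k/2$. Therefore, for any
$q\ge1$,
\[
\E\max_{i\le2^k}X_D(L_i)\le\Bigl(\sum_{i\le2^k}\E X_D(L_i)^q\Bigr)^{1/q}
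\lesssim_{q,C}2^{k/q}\,\delta_k\,2^{k\beta}
=2^{k(1/q-(\alpha-\alpha_0)/2)}.
\]
For $q=4/(\alpha-\alpha_0)$ the right-hand side is summable in $k$,
and \eqref{eq:base} follows from \eqref{eq:chain}.
\end{proof}

\section{Convergence of stochastic convolutions}\label{sec:conv}
For $h=T/m$, $m\in\N$, and $N\in\MM$ define
\[
N^{S,h}(t):=\sum_{i=0}^{m-1}\int_0^t1_{]ih,(i+1)h]}(s)\,S(s-ih)\,dN(s).
\]
By the semigroup property, $S\diamond N^{S,h}$ has the version
\begin{equation}\label{eq:explicit}
S\diamond N^{S,h}(t)=\sum_{i<m,\ ih\le t}S(t-ih)
\bigl(N(t\wedge(i+1)h)-N(ih)\bigr),
\end{equation}
which is c\`adl\`ag, and continuous if $N$ is.

\begin{lemma}\label{lm:approx}
Let $\mathcal S$ be a family of semigroups, bounded by $C$ on $[0,T]$,
such that
\[
\varepsilon_h(x):=\sup_{S\in\mathcal S}\sup_{s\le h}\|S(s)x-x\|
\xrightarrow{h\to0}0\qquad\forall x\in H.
\]
Let $\alpha>\alpha_0(C)$, $p\ge2$, and $N\in\MM$ with
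$|\br N|_\alpha^{1/2}+\Delta^*N\in\Lp_p$. Then
\[
\lim_{h\to0}\,\sup_{S\in\mathcal S}\,\E\sup_{t\in D_\infty}
\|S\diamond(N^{S,h}-N)(t)\|^p=0.
\]
\end{lemma}
\begin{proof}
Let $L=N^{S,h}-N$, and let $(e_l)$ be an orthonormal basis of $H$. For
all $S\in\mathcal S$,
\[
\br L(T)\le\int_0^T\sum_l\varepsilon_h\bigl(Q_N^{1/2}e_l\bigr)^2\,d\br N,
\qquad\Delta^*L\le\sup_{s\le T}\varepsilon_h(\Delta N(s)),
\]
and $|\br L|_\alpha\le(1+C)^2|\br N|_\alpha$. Note that
$\varepsilon_h(x)\le(1+C)\|x\|$. Both bounds in the display tend to
zero a.s.\ as $h\to0$: the first by dominated convergence, the second
because only finitely many jumps of $N$ exceed a given size. They are
dominated by $(1+C)^2|\br N|_\alpha$ and $(1+C)\Delta^*N$,
respectively. The claim follows from Proposition \ref{prop:grid},
applied with an exponent in $]\alpha_0,\alpha[$, from
\eqref{eq:interp}, and from dominated convergence.
\end{proof}

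\begin{proof}[Proof of Theorem \ref{thm:max}]
Assume first that $|\br N|_\alpha$ is bounded. Then $N\in\MM$ and
$\E(\Delta^*N)^2\le\E[N](T)<\infty$. The supremum of the norm of a
c\`adl\`ag function over $D_\infty$ equals its supremum over $[0,T]$.
Thus Lemma \ref{lm:approx} with $\mathcal S=\{S\}$ shows that the
processes \eqref{eq:explicit} are Cauchy in $\HH_2$ as $h\to0$. Their
limit is c\`adl\`ag, continuous if $N$ is, and it is a version of
$S\diamond N$ because $\E\br{N^{S,h}-N}(T)\to0$. Proposition
\ref{prop:grid} gives \eqref{eq:max}.

In general let $\sigma_k=\inf\{s:|\br N^s|_\alpha>k\}\wedge T$. By
left-continuity $|\br{N^{\sigma_k}}|_\alpha\le k$, and a.s.\
$\sigma_k=T$ for large $k$. For each $t$,
$S\diamond N(t)=S\diamond N^{\sigma_k}(t)$ a.s.\ on $\{\sigma_k=T\}$.
Hence the c\`adl\`ag versions of $S\diamond N^{\sigma_k}$ are a.s.\
eventually independent of $k$, and define the required version.
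Fatou's lemma yields \eqref{eq:max}.
\end{proof}

From now on we always use c\`adl\`ag versions.

\begin{prop}\label{prop:conv}
Assume \emph{(i)}. Let $\alpha>\alpha_0(C)$, $p\ge2$, and $N\in\MM$
with $|\br N|_\alpha^{1/2}+\Delta^*N\in\Lp_p$. Then
$S_n\diamond N\to S_\infty\diamond N$ in $\HH_p$.
\end{prop}
\begin{proof}
By \eqref{eq:TK} the functions $S_n(\cdot)x$, $n\in\bar\N$, are
equicontinuous for each $x$. Lemma \ref{lm:approx} thus shows that
$S_n\diamond N^{S_n,h}\to S_n\diamond N$ in $\HH_p$ as $h\to0$,
uniformly in $n\in\bar\N$. For fixed $h$, \eqref{eq:explicit} gives
\[
\sup_{t\le T}\bigl\|S_n\diamond N^{S_n,h}(t)
-S_\infty\diamond N^{S_\infty,h}(t)\bigr\|
\le\frac Th\sup_{t\le T}\sup_{x\in\mathcal K}\|S_n(t)x-S_\infty(t)x\|,
\]
where $\mathcal K=\{N(t)-N(s):s,t\le T\}$ is relatively compact for
a.e.\ $\omega$. The right-hand side tends to zero a.s.\ by
\eqref{eq:TK}. It is dominated by $4CTh^{-1}\sup_t\|N(t)\|$, which
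belongs to $\Lp_p$ by \eqref{eq:max} for the identity semigroup. Hence
it tends to zero in $\Lp_p$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}
Fix exponents $\alpha_0(C)<\alpha<\alpha'<1$, and let
$\bar V(t)=V(t)+t$. Let $\Phi=(\phi,\Psi,\Theta)$ be a triple of
integrands for $R$, $M$ and $\bar\mu$, and denote by $|\Phi|$ the norm
of $(\phi,\Psi Q^{1/2},\Theta)$ in $E_p$. If $|\Phi|$ is dominated by
a locally bounded predictable process, set
\[
N_\Phi=\Psi\cdot M+\int_0^\cdot\!\!\int_Z\Theta\,d\bar\mu,\qquad
I_n\Phi(t)=-\int_0^tS_n(t-s)\phi(s)\,dR(s)+S_n\diamond N_\Phi(t).
\]
The Stieltjes integral is c\`adl\`ag by dominated convergence. Since
$d\br{N_\Phi}\le2|\Phi|^2\,d\bar V$, Theorem \ref{thm:max} shows that
$I_n\Phi$ is c\`adl\`ag. Moreover,
$\E(\Delta^*N_\Phi)^2\le\E\br{N_\Phi}(T)$, while for continuous $M$
\[
\E(\Delta^*N_\Phi)^p\le\E\int_0^T\!\!\int_Z\|\Theta\|^p\,d\mathfrak m\,dt
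\le\E\int_0^T|\Phi|^p\,dt.
\]
If $p=2$ or $M$ is continuous we thus have, uniformly in $n\in\bar\N$,
\begin{equation}\label{eq:I}
\|I_n\Phi\|_{\HH_p}\lesssim\Bigl\|\int_0^T\|\phi\|\,dR
+\bigl|\,|\Phi|^2\cdot\bar V\bigr|_\alpha^{1/2}
+\Bigl(\int_0^T|\Phi|^p\,dt\Bigr)^{1/p}\Bigr\|_{\Lp_p}.
\end{equation}
For a c\`adl\`ag adapted process $v$, let $\Phi_n(v)$ be the triple
$(f_n,B_n,G_n)$ evaluated along $v_-$, and
\[
\Gamma_nv:=S_n(\cdot)u_{0n}+I_n\Phi_n(v).
\]
Mild solutions are the fixed points of $\Gamma_n$. In this section
stopping times take values in $[0,T]\cup\{\infty\}$, with
$\inf\emptyset=\infty$, and time intervals are intersected with
$[0,T]$.

\subsection{Proof of Theorem \ref{thm:Hp}}
Of the boundedness assumptions on $R$ and $V$ we shall only use that,
for a constant $c_0$,
\begin{equation}\label{eq:bounded}
R(T)\le c_0,\qquad|\bar V|_{\alpha'}\le c_0.
\end{equation}

\begin{lemma}\label{lm:contr}
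Assume \eqref{eq:bounded}, and let $\sigma$ be a stopping time. There
is a seminorm $\|y\|_\sigma$, independent of $n$ and equivalent to
$\bigl\|\sup_{t<\sigma}\|y(t)\|\bigr\|_{\Lp_p}$, such that
\[
\|\Gamma_nv-\Gamma_nv'\|_\sigma\le\tfrac12\|v-v'\|_\sigma
\]
for all $n\in\bar\N$ and all c\`adl\`ag adapted $v$, $v'$ for which
the right-hand side is finite.
\end{lemma}
\begin{proof}
Let $0<h\le T$, let $m$ be an integer with $mh>c_0+T$, and set
\[
\tau_i=\sigma\wedge\inf\{t:R(t)+t\ge ih\},\qquad
\nu_i(y)=\Bigl\|\sup_{t<\tau_i}\|y(t)\|\Bigr\|_{\Lp_p},
\qquad0\le i\le m.
\]
Then $\tau_0=0$, $\nu_0=0$ and $\tau_m=\sigma$. The interval
$]\tau_i,\tau_{i+1}[$ has length and $dR$-measure at most $h$. Its
intersection with any $]s,t]$ has length at most $h\wedge(t-s)$, so
that
\[
\bigl|1_{]\tau_i,\tau_{i+1}]}\cdot\bar V\bigr|_\alpha
\le c_0\,\ell(h)^{\alpha-\alpha'}.
\]
Put $y=v-v'$ and $\Phi=(\phi,\Psi,\Theta)=\Phi_n(v)-\Phi_n(v')$, so
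that $|\Phi|\le L_0\|y_-\|$. On $[0,\tau_{i+1}[$ one has
\[
\Gamma_nv-\Gamma_nv'=I_n\bigl(1_{]0,\tau_i]}\Phi\bigr)
+I_n\bigl(1_{]\tau_i,\tau_{i+1}[}\,\phi,\ 1_{]\tau_i,\tau_{i+1}]}\Psi,\
1_{]\tau_i,\tau_{i+1}]}\Theta\bigr).
\]
By \eqref{eq:I} there is $c_1\ge1$, independent of $n$, $i$ and $h$,
such that
\[
\nu_{i+1}(\Gamma_nv-\Gamma_nv')\le c_1\nu_i(y)
+c_1\bigl(h+\ell(h)^{(\alpha-\alpha')/2}+h^{1/p}\bigr)\nu_{i+1}(y).
\]
Choose $h$ so that the coefficient of $\nu_{i+1}(y)$ is at most $1/4$.
Then $\|y\|_\sigma:=\max_{i\le m}(4c_1)^{-i}\nu_i(y)$ has the required
properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hp}]
By \eqref{eq:I}, $\Gamma_n0\in\HH_p$. Lemma \ref{lm:contr} with
$\sigma=\infty$ shows that all $\Gamma_n$ are $\frac12$-contractions
of $\HH_p$ for one and the same equivalent norm. Hence each of them
has a unique fixed point $u_n\in\HH_p$ and, writing $u=u_\infty$,
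\begin{align*}
\|u_n-u\|_{\HH_p}&\lesssim\|\Gamma_nu-\Gamma_\infty u\|_{\HH_p}\\
&\le\|S_nu_{0n}-S_\infty u_{0\infty}\|_{\HH_p}
+\|I_n(\Phi_n(u)-\Phi_\infty(u))\|_{\HH_p}\\
&\quad+\|(I_n-I_\infty)\Phi_\infty(u)\|_{\HH_p}.
\end{align*}
The first term is at most
$C\|u_{0n}-u_{0\infty}\|_{\Lp_p}+\|(S_n-S_\infty)u_{0\infty}\|_{\HH_p}$,
which tends to zero by \eqref{eq:TK} and dominated convergence.

For the second term, $|\Phi_n(u)-\Phi_\infty(u)|$ tends to zero
pointwise and is bounded by $2L_0(1+\sup_t\|u(t)\|)\in\Lp_p$. By
\eqref{eq:interp}, \eqref{eq:bounded} and dominated convergence, first
in $t$ and then in $\omega$, the corresponding right-hand side of
\eqref{eq:I} tends to zero.

In the third term, the stochastic convolutions converge by Proposition
\ref{prop:conv}. The difference of the Stieltjes integrals is bounded,
uniformly in $t$, by
\[
\int_0^T\sup_{r\le T}\bigl\|(S_n(r)-S_\infty(r))f_\infty(s,u(s-))\bigr\|\,dR(s),
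\]
which tends to zero in $\Lp_p$, again by \eqref{eq:TK} and dominated
convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ucp}}
Let $p=2$. Observe first that, under \eqref{eq:bounded}, two
c\`adl\`ag adapted processes with $v=\Gamma_nv$ and $v'=\Gamma_nv'$ on
$[0,\sigma[$ coincide there. This follows from Lemma \ref{lm:contr},
applied to $\sigma\wedge\inf\{t:\|v(t)-v'(t)\|>l\}$, letting
$l\to\infty$.

For $k\in\N$ let $\sigma_k=\inf\{t:R(t)+|V^t|_{\alpha'}>k\}$, and let
$\Pi_k$ be the projection of $H$ onto the closed ball of radius $k$
centred at zero. Denote by $\Gamma_n^k$ the map obtained by replacing
$(R,M,V,u_{0n})$ with
\[
\bigl(1_{[0,\sigma_k[}\cdot R,\ M^{\sigma_k},\ V^{\sigma_k},\ \Pi_ku_{0n}\bigr).
\]
These data satisfy \eqref{eq:bounded}, so $\Gamma_n^k$ has a fixed
point $u_n^k\in\HH_2$. Let $\sigma_{k,n}=\sigma_k$ on
$\{\|u_{0n}\|\le k\}$ and $\sigma_{k,n}=0$ elsewhere. These stopping
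times increase with $k$ and are a.s.\ infinite for large $k$. On
$[0,\sigma_{k,n}[$ one has $\Gamma_n^kv=\Gamma_nv'$ whenever $v=v'$ on
that interval. By the observation above, $u_n^{k+1}=u_n^k$ on
$[0,\sigma_{k,n}[$, and every mild solution to \eqref{eq:main}
coincides with $u_n^k$ there. Therefore $u_n:=\lim_ku_n^k$ is the
unique mild solution.

If $u_{0n}\to u_{0\infty}$ in probability, then
$\Pi_ku_{0n}\to\Pi_ku_{0\infty}$ in $\Lp_2$, and the previous
subsection gives $u_n^k\to u_\infty^k$ in $\HH_2$ for each $k$. Hence,
for $\varepsilon>0$,
\[
\limsup_{n\to\infty}\P\Bigl(\sup_{t\le T}\|u_n(t)-u_\infty(t)\|>\varepsilon\Bigr)
\le\P(\sigma_k<\infty)+2\sup_{n\in\bar\N}\P(\|u_{0n}\|>k).
\]
The right-hand side tends to zero as $k\to\infty$. \qed

\section{On the optimality of the hypothesis on the noise}\label{sec:sharp}
As in \cite{VvW}, we use lacunary multipliers on the trigonometric
system in a weighted $L_2$ space. There the failure of the maximal
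inequality is deduced from that of a square function estimate. Here we
need control of the time scales, so we construct the martingale
explicitly. It excites the modes one after the other, and after each
negative increment it pauses long enough for that increment to be
damped.

\begin{lemma}\label{lm:block}
Let $0<\alpha<1$. There are constants $\kappa,c>0$, depending only on
$\alpha$, with the following property. If $d\in\N$ and
$0<h\le4^{-d}T/6$, there exist a $d$-dimensional Hilbert space $H_d$,
an operator $A$ on $H_d$ with $\sup_{t\ge0}\|e^{-tA}\|\le\kappa$, and
a continuous $H_d$-valued martingale $N$ with
$d\br N=(d/h)1_J\,dt$, where $J\subset[0,T]$ is a random set of
measure $h$, such that
\[
\P\Bigl(\sup_{t\le T}\Bigl\|\int_0^te^{-(t-s)A}\,dN(s)\Bigr\|
<c\,d^{(1+\alpha)/2}\Bigr)\lesssim\frac1d.
\]
\end{lemma}
\begin{proof}
Let $\nu$ be the probability measure on $[-\pi,\pi]$ with density
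proportional to $|x|^{-\alpha}$. Let $H_d$ be the real span of the
unit vectors $e_j(x)=e^{\mathrm ijx}$, $1\le j\le d$, in
$L_2(\nu;\mathbb C)$, regarded as a real Hilbert space. Since
$|x|^{-\alpha}$ is an $A_2$ weight, the partial sum projections $P_k$
of the basis $(e_j)$ are bounded by a constant
$\kappa=\kappa(\alpha)$, see \cite{HMW}. Averaging $\sum c_je_j$ over
$[-1/d,1/d]$, where $|x|^{-\alpha}\ge d^\alpha$, and using the
Cauchy--Schwarz inequality, one gets
\begin{equation}\label{eq:lower}
\Bigl\|\sum_{j\le d}c_je_j\Bigr\|\gtrsim_\alpha
d^{(\alpha-1)/2}\Bigl|\sum_{j\le d}b_jc_j\Bigr|,\qquad
b_j:=\frac{\sin(j/d)}{j/d}\in[1/2,1].
\end{equation}
Let $Ae_j=\lambda_je_j$, with $\lambda_j=4^j/T$. Then
$e^{-tA}=\sum_{k<d}(e^{-t\lambda_k}-e^{-t\lambda_{k+1}})P_k+e^{-t\lambda_d}P_d$,
so that $\|e^{-tA}\|\le\kappa$.

Let $W$ be a real Brownian motion. Starting from $s_1=0$, define
recursively, for $1\le j\le d$,
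\[
t_j=s_j+\frac hd,\qquad
\gamma_j=\sqrt{\frac dh}\,e^{-\lambda_jh/d}
\int_{s_j}^{t_j}e^{\lambda_j(r-s_j)}\,dW(r),\qquad
s_{j+1}=t_j+\frac{1_{\{\gamma_j<0\}}}{\lambda_j}.
\]
The $s_j$ and $t_j$ are stopping times, and
$\theta:=s_{d+1}\le h+T/3\le T$. By the strong Markov property the
$\gamma_j$ are independent centred Gaussian variables. Their variances
lie in $[e^{-1/3},1]$, as $\lambda_jh\le1/6$. Set
\[
N(t)=\sqrt{d/h}\,\sum_{j\le d}\bigl(W(t\wedge t_j)-W(t\wedge s_j)\bigr)e_j,
\qquad J=\bigcup_{j\le d}\,]s_j,t_j].
\]
At time $\theta$ the stochastic convolution equals $\sum_jc_je_j$,
with $c_j=e^{-\lambda_j(\theta-t_j)}\gamma_j$. Since
\[
0\le\lambda_j(\theta-t_j)-1_{\{\gamma_j<0\}}
\le\lambda_jh+\sum_{i>j}\frac{\lambda_j}{\lambda_i}\le\frac12,
\]
we have $c_j\ge\eta_j:=e^{-1/2}\gamma_j^+-e^{-1}\gamma_j^-$. The
$\eta_j$ are independent, have variance at most $1$, and
$\E\eta_j\ge c_2$ for an absolute constant $c_2>0$. By Chebyshev's
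inequality, $\sum b_jc_j\ge\sum b_j\eta_j\ge c_2d/4$ outside an event
of probability $O(1/d)$. The claim follows from \eqref{eq:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
As \eqref{eq:w} fails, there are $\alpha\in\,]0,1[$ and $h_n\to0$,
with $h_n\le T/24$, such that $w(h_n)\ell(h_n)^\alpha\ge4^n$. Let
$d_n$ be the largest integer with $h_n\le4^{-d_n}T/6$, so that
$d_n\gtrsim\ell(h_n)\to\infty$. Let $H_{d_n}$, $A_n$, $N_n$ be given
by Lemma \ref{lm:block} for $(d_n,h_n)$, and set
\[
H=\bigoplus_{n\ge1}H_{d_n},\qquad
M_n=\bigl(2^{-n}w(h_n)/d_n\bigr)^{1/2}N_n,\qquad M=\sum_{n\ge1}M_n.
\]
Since $w$ is increasing and concave,
\[
\br{M_n}(t)-\br{M_n}(s)\le2^{-n}w(h_n)\min\Bigl(1,\frac{t-s}{h_n}\Bigr)
\le2^{-n}w(t-s).
\]
The $M_n$ take values in orthogonal subspaces. Thus $M$ is a
continuous square integrable martingale, and $\br M=\sum_n\br{M_n}$
has modulus $w$.

Extend $A_n$ by zero on the orthogonal complement of $H_{d_n}$. Then
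$\|S_n(t)\|\le\kappa$ and $\|S_n(t)x-x\|\le(1+\kappa)\|x_n\|\to0$,
where $x_n$ is the component of $x$ in $H_{d_n}$. Hence (i) holds with
$A_\infty=0$. The component of $u_n$ in $H_{d_n}$ is
$S_n\diamond M_n$. With probability tending to one, we therefore have
\[
\sup_{t\le T}\|u_n(t)\|\ge\sup_{t\le T}\|S_n\diamond M_n(t)\|
\ge c\bigl(2^{-n}w(h_n)d_n^\alpha\bigr)^{1/2}\gtrsim_\alpha2^{n/2}.
\]
Finally, let $S$ be the direct sum of the restrictions of $S_n$ to
$H_{d_n}$. It is bounded and strongly continuous, and the components
of $S\diamond M$ are the continuous processes $S_n\diamond M_n$.
Therefore $\sup_{t\in D_\infty}\|S\diamond M(t)\|=\infty$ a.s., for
every version.
\end{proof}

\begin{rmk}\label{rmk:orlicz}
Let $0<a<1$ and take the concave modulus $w=(1+\ell)^{-a}$. The
martingale just constructed is an integral $\Psi\cdot W$, with
$\|\Psi\|^2=\sum_n2^{-n}w(h_n)h_n^{-1}1_{J_n}$ and $J_n$ of measure
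$h_n$. By convexity of $x\mapsto x\log^a(e+x)$,
\[
\int_0^T\|\Psi\|^2\log^a\bigl(e+\|\Psi\|^2\bigr)\,dt
\le\sum_n2^{-n}w(h_n)\log^a\bigl(e+w(h_n)/h_n\bigr)\lesssim_T1.
\]
Hence the logarithm in Remark \ref{rmk:llogl}(a) cannot be replaced by
any smaller power of it, even if the integral is bounded uniformly in
$\omega$.
\end{rmk}

\begin{thebibliography}{99}
\small
\bibitem{Bur} D.~L. Burkholder, \emph{Distribution function
inequalities for martingales}, Ann. Probab. \textbf{1} (1973), 19--42.

\bibitem{CCFM} S.~Cambronero, D.~Campos, C.~A. Fonseca-Mora, and
D.~Mena, \emph{Markov property and path regularity for the solutions
to SPDEs driven by cylindrical-martingale valued measures},
arXiv:2606.12381.

\bibitem{DKZ} G.~Da~Prato, S.~Kwapie\'n, and J.~Zabczyk,
\emph{Regularity of solutions of linear stochastic equations in
Hilbert spaces}, Stochastics \textbf{23} (1987), 1--23.

\bibitem{DM} C.~Dellacherie and P.-A. Meyer, \emph{Probabilities and
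potential B}, North-Holland, 1982.

\bibitem{GG} V.~I. Gurarii and N.~I. Gurarii, \emph{Bases in uniformly
convex and uniformly flattened Banach spaces}, Math. USSR-Izv.
\textbf{5} (1971), 220--225.

\bibitem{HS} E.~Hausenblas and J.~Seidler, \emph{Stochastic
convolutions driven by martingales: maximal inequalities and
exponential integrability}, Stoch. Anal. Appl. \textbf{26} (2008),
98--119.

\bibitem{HMW} R.~Hunt, B.~Muckenhoupt, and R.~Wheeden, \emph{Weighted
norm inequalities for the conjugate function and Hilbert transform},
Trans. Amer. Math. Soc. \textbf{176} (1973), 227--251.

\bibitem{James} R.~C. James, \emph{Super-reflexive spaces with bases},
Pacific J. Math. \textbf{41} (1972), 409--419.

\bibitem{Kot} P.~Kotelenez, \emph{A submartingale type inequality with
applications to stochastic evolution equations}, Stochastics
\textbf{8} (1982), 139--151.

\bibitem{KvN} M.~Kunze and J.~van Neerven, \emph{Approximating the
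coefficients in semilinear stochastic partial differential equations},
J. Evol. Equ. \textbf{11} (2011), 577--604.

\bibitem{MDZ} C.~Marinelli, L.~Di~Persio, and G.~Ziglio,
\emph{Approximation and convergence of solutions to semilinear
stochastic evolution equations with jumps}, arXiv:1205.5875 (theorem
numbers refer to the version of May 2012).

\bibitem{MPR} C.~Marinelli, C.~Pr\'ev\^ot, and M.~R\"ockner,
\emph{Regular dependence on initial data for stochastic evolution
equations with multiplicative Poisson noise}, J. Funct. Anal.
\textbf{258} (2010), 616--649.

\bibitem{Met} M.~M\'etivier, \emph{Semimartingales}, de Gruyter, 1982.

\bibitem{vNV} J.~van Neerven and M.~Veraar, \emph{Maximal estimates
for stochastic convolutions in 2-smooth Banach spaces and applications
to stochastic evolution equations}, arXiv:2006.08325.

\bibitem{Oss} M.~Ossiander, \emph{A central limit theorem under metric
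entropy with $L_2$ bracketing}, Ann. Probab. \textbf{15} (1987),
897--919.

\bibitem{Pazy} A.~Pazy, \emph{Semigroups of linear operators and
applications to partial differential equations}, Springer, 1983.

\bibitem{Pin} I.~Pinelis, \emph{Optimum bounds for the distributions
of martingales in Banach spaces}, Ann. Probab. \textbf{22} (1994),
1679--1706.

\bibitem{RZ} D.~Russo and J.~Zou, \emph{How much does your data
exploration overfit? Controlling bias via information usage}, IEEE
Trans. Inform. Theory \textbf{66} (2020), 302--323.

\bibitem{SZ} E.~Salavati and B.~Z. Zangeneh, \emph{Continuous
dependence on coefficients for stochastic evolution equations with
multiplicative L\'evy noise and monotone nonlinearity},
arXiv:1406.3910.

\bibitem{VvW} M.~Veraar and J.~van Winden, \emph{No free lunch for
continuity of stochastic convolutions}, arXiv:2609.12688.

\bibitem{ZBL} J.~Zhu, Z.~Brze\'zniak, and W.~Liu, \emph{Maximal
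inequalities and exponential estimates for stochastic convolutions
driven by L\'evy-type processes in Banach spaces with application to
stochastic quasi-geostrophic equations}, arXiv:1907.11867.
\end{thebibliography}

\end{document}
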